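\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{notation}{Notation}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\tri}[1]{\langle #1\rangle}
\newcommand{\Db}{\mathsf{D}^{\rm b}}
\newcommand{\Dsg}{\mathsf{D}_{\rm sg}}
\newcommand{\kD}{\mathrm{D}}
\DeclareMathOperator{\md}{\mathsf{mod}}
\DeclareMathOperator{\smd}{\underline{\mathsf{mod}}}
\DeclareMathOperator{\coh}{\mathsf{coh}}
\DeclareMathOperator{\add}{\mathsf{add}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Cok}{Cok}
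\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\soc}{soc}

\begin{document}
\title[Singularity categories of derived categories]{Singularity categories of derived categories beyond the hereditary case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Iyama--Oppermann and Kimura proved that the singularity category of the derived category of a hereditary algebra is again a derived category. We prove this for every reduced noetherian scheme, every noetherian nonsingular ring, every projective scheme without closed associated points, and a class of finite dimensional algebras containing all incidence algebras and all higher representation infinite algebras. For a commutative Gorenstein ring it holds if and only if the ring is reduced. For projective varieties of positive dimension, all iterated singularity categories are derived categories. Calabi--Yau objects give obstructions, with sharp thresholds $1/3$ for the first singularity category and $1/2$ for the iterates.
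\end{abstract}
\maketitle

\section{Introduction}
Let $\mc{T}$ be a triangulated category. The finitely presented functors on $\mc{T}$ form a Frobenius abelian category $\md\mc{T}$ \cite{Fr,He}, whose stable category is the singularity category $\Dsg(\mc{T})$ \cite{Bu}. For a finite dimensional hereditary algebra $A$ over an algebraically closed field, there is a triangle equivalence
\begin{align}\label{intro-equ}
\Dsg(\Db(\md A))\simeq\Db(\md(\smd A)).
\end{align}
It is due to Iyama and Oppermann \cite{IO} in finite representation type and to Kimura \cite{Ki} in infinite type. Kimura identifies $\Db(\md A)$ with a repetitive category, using that every complex is a sum of shifts of modules. Hanihara \cite{Han} obtained the right hand side of (\ref{intro-equ}) for an arbitrary algebra $A$, but as the singularity category of the Yoneda category. This is the subcategory of $\Db(\md A)$ formed by the sums of shifts of modules, and it is the whole derived category only if $A$ is hereditary.

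These results leave open whether the singularity category of the \emph{whole} derived category can be a derived category outside the hereditary setting. We show that it is one in wide generality. We call a triangulated category \emph{a derived category} if it is triangle equivalent to $\Db(\mc{H})$ for some abelian category $\mc{H}$.

\begin{theorem}\label{intro-main}
The category $\Dsg(\Db(\mc{A}))$ is a derived category in each of the following cases.
\begin{itemize}
\item[(a)] $\mc{A}=\coh\mathbb{X}$ for a reduced noetherian scheme $\mathbb{X}$.
\item[(b)] $\mc{A}=\md R$ for a right noetherian, right nonsingular ring $R$.
\item[(c)] $\mc{A}=\coh\mathbb{X}$ for a projective scheme $\mathbb{X}$ over a field, none of whose associated points is closed.
\item[(d)] $\mc{A}=\md A$ for a finite dimensional algebra $A$ such that $\Hom_A(\kD A/\soc\kD A,A)=0$.
\end{itemize}
\end{theorem}

No bound on the global dimension is imposed. Case (b) contains all semiprime noetherian rings and all incidence algebras of finite posets. Case (d) contains all hereditary algebras. It also contains all algebras with $\Hom_A(\kD A,A)=0$, such as the $n$-representation infinite algebras of \cite{HIO}.

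The conclusion does not hold for every $\mc{A}$. In the Gorenstein case we determine exactly when it does, for affine and for projective schemes.

\begin{theorem}\label{intro-gorenstein}
\begin{itemize}
\item[(a)] Let $R$ be a commutative noetherian Gorenstein ring. Then $\Dsg(\Db(\md R))$ is a derived category if and only if $R$ is reduced.
\item[(b)] Let $\mathbb{X}$ be a Gorenstein projective scheme over a field. Then $\Dsg(\Db(\coh\mathbb{X}))$ is a derived category if and only if every isolated point of $\mathbb{X}$ is reduced.
\end{itemize}
\end{theorem}

The construction can be repeated: put $\Dsg^0(\mc{T})=\mc{T}$ and $\Dsg^{n+1}(\mc{T})=\Dsg(\Dsg^n(\mc{T}))$. Under a stronger hypothesis one never leaves the class of derived categories. There are also non-hereditary algebras for which, as in (\ref{intro-equ}), the equivalence comes from a tilting subcategory.

\begin{theorem}\label{intro-iteration}
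\begin{itemize}
\item[(a)] Let $\mc{A}$ be an abelian category with a torsion pair which is both tilting and cotilting. Then $\Dsg^n(\Db(\mc{A}))$ is a derived category for every $n\geq1$. This applies to the schemes in Theorem~\ref{intro-main}\,(c), and to the finite dimensional algebras with $\Hom_A(\kD A,A)=0$.
\item[(b)] Let $A$ be a finite dimensional algebra having a tilting module $U$ of projective dimension at most one with $\Hom_A(U,A)=0$. Then $\Dsg(\Db(\md A))\simeq\Db(\md\mc{M})$ for a subcategory $\mc{M}$, which is a tilting subcategory if $A$ has finite global dimension.
\end{itemize}
\end{theorem}

The obstructions come from Serre duality. An indecomposable object $X$ is called $(m,\ell)$-Calabi--Yau if passing to the Serre dual $\ell$ times turns it into $X[m]$ (Definition \ref{def-CY}).

\begin{theorem}[Theorem \ref{thm-obstruction}]\label{intro-obstruction}
Let $\mc{T}$ be a Hom-finite Krull--Schmidt triangulated category with a bounded t-structure and an $(m,\ell)$-Calabi--Yau object $X$.
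\begin{itemize}
\item[(a)] If $m/\ell<1/3$ and $\mc{T}(-,X)$ is not simple, then $\Dsg(\mc{T})$ is not a derived category.
\item[(b)] If $m/\ell<1/2$ and $m/\ell\neq(1-3^{-n})/2$ for all $n\geq0$, then some $\Dsg^n(\mc{T})$ with $n\geq1$ is not a derived category.
\end{itemize}
\end{theorem}

Both thresholds are attained (Example \ref{ex-sharp}). We do not obtain a complete criterion for finite dimensional algebras or for non-Gorenstein rings. Our abelian category is given as the heart of a t-structure, which is less explicit than in (\ref{intro-equ}).

The positive results all follow from Theorem \ref{thm-faithful}. As in \cite{Han}, we construct a t-structure on the singularity category and prove that its realization functor is an equivalence. The new point is to use \emph{two} t-structures on $\mc{T}$, related by a tilt in the sense of \cite{HRS}, and to impose them on different terms of a triangle.

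\begin{notation}
Categories are skeletally small, and subcategories are full and closed under isomorphisms. For a subcategory $\mc{C}$, we write $\mc{C}^{\perp}$ for the objects receiving no nonzero morphism from $\mc{C}$. Modules over rings are right modules. For a finite dimensional algebra, $\kD$ is the duality over the ground field. We often omit the last morphism of a triangle.
\end{notation}

\section{Preliminaries}
\subsection{Functor categories}
Let $\mc{T}$ be a triangulated category, and write $\wh{X}=\mc{T}(-,X)$. The category $\md\mc{T}$ is closed under kernels, cokernels and extensions in the category of all $\mc{T}$-modules. Its projective objects and its injective objects are the direct summands of the modules $\wh{X}$. Throughout the paper we put
\[
\mc{S}:=\smd\mc{T}\simeq\Dsg(\mc{T}).
\]
This is an algebraic triangulated category \cite{Hap}. Its suspension is also denoted by $[1]$.

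For a triangle $X^0\to X^1\to X^2\to X^0[1]$, put $X^{n+3}:=X^n[1]$. The modules $\wh{X^n}$ then form an exact complex, and we define
\[
\tri{X^0,X^1,X^2}:=\Cok(\wh{X^1}\to\wh{X^2})\simeq\Img(\wh{X^2}\to\wh{X^3}).
\]
The morphisms of the triangle will be clear from the context. Every object of $\md\mc{T}$ has this form.

\begin{lemma}\label{lem-hom}
Let $F=\tri{X^0,X^1,X^2}$ and $G\in\md\mc{T}$.
\begin{itemize}
\item[(a)] $F[n]\simeq\tri{X^n,X^{n+1},X^{n+2}}$ in $\mc{S}$ for all $n\in\mathbb{Z}$.
\item[(b)] $\mc{S}(F,G)$ is, naturally in $G$, the middle homology of
\[
G(X^3)\to G(X^2)\to G(X^1).
\]
\end{itemize}
\end{lemma}
\begin{proof}
The complex $(\wh{X^n})$ is a complete resolution of $F$, which gives (a). By Yoneda's lemma, $\Hom(F,G)$ is the kernel of $G(X^2)\to G(X^1)$. A morphism $F\to G$ factors through a projective-injective module if and only if it extends along $F\subset\wh{X^3}$. This gives (b).
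\end{proof}

\subsection{Aisles and torsion pairs}
An \emph{aisle} of $\mc{T}$ is a subcategory $\mc{U}$ such that $(\mc{U},\mc{U}^\perp[1])$ is a t-structure \cite{BBD}. By \cite[Section 1]{KV2}, a subcategory is an aisle if and only if it is closed under $[1]$ and extensions and its inclusion has a right adjoint. The aisle is \emph{bounded} if every object $X$ satisfies $X[n]\in\mc{U}$ and $X[-n]\in\mc{U}^\perp$ for $n\gg0$.

Let $\mc{A}=\mc{U}\cap\mc{U}[1]^\perp$ be the heart and $H^0$ the cohomology functor. We use the following facts freely. For $X\in\mc{U}$ and $M\in\mc{A}$ we have $\mc{T}(X,M)=\mc{A}(H^0X,M)$. If $K\to X\xrightarrow{f}Y\to C$ is part of a rotated triangle and $X,Y\in\mc{U}$, then $C\in\mc{U}$ and $H^0C=\Cok H^0(f)$. Moreover, $K\in\mc{U}$ if and only if $H^0(f)$ is an epimorphism.

\begin{definition}
A \emph{cover} of $X\in\mc{U}$ is a morphism $M\to X$ with $M\in\mc{A}$ whose cone is in $\mc{U}[1]$. Equivalently, $M\to H^0X$ is an epimorphism. We call $\mc{U}$ \emph{faithful} if it is bounded and each of its objects has a cover.
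\end{definition}

The following is a form of the criterion in \cite[3.1.16]{BBD}.

\begin{lemma}\label{lem-realization}
The standard aisle of $\Db(\mc{A})$ is faithful. Conversely, if $\mc{T}$ is algebraic and has a faithful aisle with heart $\mc{A}$, then $\Db(\mc{A})\simeq\mc{T}$.
\end{lemma}
\begin{proof}
A complex concentrated in non-positive degrees is covered by its term of degree zero.

For the converse, a realization functor $\Db(\mc{A})\to\mc{T}$ exists by \cite[3.2]{KV1} or \cite[Proposition 3.2]{CR}. By \cite[Lemma 2.1 and Corollary 2.8]{CHZ}, it is an equivalence if every morphism $f:M\to N[n]$ with $M,N\in\mc{A}$ and $n\geq2$ is a composite of shifts of morphisms of degree one between objects of $\mc{A}$. Take a triangle $N[n-1]\to X\to M\xrightarrow{f}N[n]$. A cover $M'\to X$ gives an epimorphism $M'\to M$ whose composite with $f$ is zero. Hence $f$ factors through $M\to M''[1]$, where $M''$ is the kernel of this epimorphism. We conclude by induction on $n$.
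\end{proof}

A \emph{pair of aisles} $(\mc{U},\mc{U}')$ consists of bounded aisles with $\mc{U}[1]\subset\mc{U}'\subset\mc{U}$. For fixed $\mc{U}$, such pairs correspond to torsion pairs $(\mc{X},\mc{Y})$ in $\mc{A}$ (see \cite[I.2]{HRS} and \cite[Section 2]{Wo}) by
\[
\mc{U}'=\{X\in\mc{U}\mid H^0X\in\mc{X}\},\qquad
\mc{X}=\mc{U}'\cap\mc{U}[1]^\perp,\qquad
\mc{Y}=\mc{U}\cap\mc{U}'^\perp .
\]
The torsion pair is \emph{tilting} if every object of $\mc{A}$ embeds in an object of $\mc{X}$. It is \emph{cotilting} if every object of $\mc{A}$ is a quotient of an object of $\mc{Y}$.

\section{t-structures on singularity categories}\label{section-t}
In this section $(\mc{U},\mc{U}')$ is a pair of aisles of $\mc{T}$. We denote by $\mc{A}$ the heart of $\mc{U}$ and by $(\mc{X},\mc{Y})$ the corresponding torsion pair.

\subsection{Construction of the t-structure}
Let $\mc{D}=\mc{D}(\mc{U},\mc{U}')$ be the subcategory of $\mc{S}$ consisting of the objects isomorphic to
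\[
\tri{X^0,X^1,X^2}\quad\text{with } X^0\in\mc{U}\text{ and }X^2\in\mc{U}'.
\]
Here $X^1\in\mc{U}$ holds automatically. Equivalently, $\mc{D}$ is given by the modules $\Img(\wh{X}\to\wh{Y})$ with $X\in\mc{U}'$ and $Y\in\mc{U}[1]$.

\begin{lemma}\label{lem-truncation}
Let $\mc{W}$ be an aisle of $\mc{T}$ and $G=\tri{Z^0,Z^1,Z^2}$. Then $G$ has a submodule $G'=\tri{Z^0,Z,W}$ with $W\in\mc{W}$ such that $\mc{S}(F,G')\to\mc{S}(F,G)$ is bijective for every $F=\tri{X^0,X^1,X^2}$ with $X^2,X^3\in\mc{W}$.
\end{lemma}
\begin{proof}
Let $W\to Z^2$ be the truncation with respect to $\mc{W}$. Complete the composite $W\to Z^2\to Z^3$ to a triangle $Z^0\to Z\to W\to Z^3$. Then $G'=\Img(\wh{W}\to\wh{Z^3})$ is a submodule of $G$ which agrees with $G$ on $\mc{W}$. Thus $G'$ and $G$ agree at $X^2$ and $X^3$, while $G'(X^1)\subset G(X^1)$. Now apply Lemma \ref{lem-hom}\,(b).
\end{proof}

\begin{proposition}\label{prop-aisle}
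$\mc{D}$ is a bounded aisle of $\mc{S}$.
\end{proposition}
\begin{proof}
By Lemma \ref{lem-hom}\,(a) and $\mc{U}[1]\subset\mc{U}'$, we have $\mc{D}[1]\subset\mc{D}$.

Let $F_i=\Img(\wh{X_i}\to\wh{Y_i})$ with $X_i\in\mc{U}'$ and $Y_i\in\mc{U}[1]$ for $i=1,2$. Any extension of $F_2$ by $F_1$ in $\mc{S}$ comes from an exact sequence $0\to F_1\to F\to F_2\to0$. By the horseshoe lemma, $F$ is a quotient of $\wh{X_1}\oplus\wh{X_2}$ and a submodule of $\wh{Y_1}\oplus\wh{Y_2}$. Hence $F\in\mc{D}$.

Let $G=\tri{Z^0,Z^1,Z^2}$ be arbitrary, and let $F=\tri{X^0,X^1,X^2}$ be as in the definition of $\mc{D}$. Apply Lemma \ref{lem-truncation} with $\mc{W}=\mc{U}$ to $G[-2]=\tri{Z^{-2},Z^{-1},Z^0}$. Since $X^0,X^1\in\mc{U}$, its conclusion applies to $F[-2]$. Shifting back, we obtain a morphism $G'\to G$ which induces a bijection on $\mc{S}(F,-)$, where $G'$ is given by a triangle whose first term is in $\mc{U}$.

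Next apply Lemma \ref{lem-truncation} with $\mc{W}=\mc{U}'$ to $G'$. This keeps the first term, and its conclusion applies to $F$ since $X^2,X^3\in\mc{U}'$. We obtain $G''\to G'$ with $G''\in\mc{D}$. The composite $G''\to G$ does not depend on $F$ and induces a bijection on $\mc{S}(F,-)$ for all $F\in\mc{D}$. So the inclusion of $\mc{D}$ has a right adjoint, and $\mc{D}$ is an aisle.

For $n\gg0$, the object $G[3n]=\tri{Z^0[n],Z^1[n],Z^2[n]}$ is in $\mc{D}$. Also $G$, being a quotient of $\wh{Z^2}$, vanishes on $\mc{U}[n]$ for $n\gg0$. Then $\mc{S}(\mc{D}[3n],G)=0$ by Lemma \ref{lem-hom}. Thus $\mc{D}$ is bounded.
\end{proof}

\subsection{The realization theorem}
We denote the heart of $\mc{D}$ by $\mc{H}$. The following condition will ensure that $\mc{S}\simeq\Db(\mc{H})$.

\begin{definition}\label{def-adapted}
A torsion pair $(\mc{X},\mc{Y})$ in $\mc{A}$ is \emph{adapted} if it is cotilting and satisfies the following condition.
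\begin{itemize}
\item[(A)] For every $f:M\to N$ in $\mc{A}$ with $M\in\mc{Y}$ and $\Cok f\in\mc{X}$, there are $g:Q\to M$ and $h:Q\to T$ in $\mc{A}$ such that $(fg,h):Q\to N\oplus T$ is a monomorphism with cokernel in $\mc{X}$.
\end{itemize}
\end{definition}

\begin{theorem}\label{thm-faithful}
Assume that $\mc{U}$ is faithful and that $(\mc{X},\mc{Y})$ is adapted. Then $\mc{D}$ is faithful, and there is a triangle equivalence $\Db(\mc{H})\simeq\Dsg(\mc{T})$.
\end{theorem}
\begin{proof}
By Lemma \ref{lem-realization} and Proposition \ref{prop-aisle}, it suffices to find a cover of each $G\in\mc{D}$. Let $G$ be given by a triangle $X^0\xrightarrow{a}X^1\xrightarrow{b}X^2$ with $X^0\in\mc{U}$ and $X^2\in\mc{U}'$. Put $G_0:=\Cok\wh{a}\simeq\Img\wh{b}$, so that $G_0[1]\simeq G$.

\emph{Step 1. Two morphisms to $G_0$.}
Since $\mc{U}$ is faithful and the torsion pair is cotilting, there are covers $p:P\to X^1$ and $q:M\to X^0$ with $P,M\in\mc{Y}$.

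Let $G_1\subset G_0$ be the image of $\wh{P}$, so that $G_1\simeq\Img\wh{bp}$. Take a triangle $K\to P\xrightarrow{bp}X^2$. As $H^0(b)$ and $H^0(p)$ are epimorphisms, we have $K\in\mc{U}$. Hence
\[
G_1[1]\simeq\tri{K,P,X^2}\in\mc{D}.
\]

The morphism $f=H^0(aq):M\to H^0X^1$ has cokernel $H^0X^2\in\mc{X}$. Choose $g:Q\to M$ and $h:Q\to T$ as in (A), put $u:=(aqg,h)$, and take a triangle
\[
Q\xrightarrow{u}X^1\oplus T\xrightarrow{c}C.
\]
By (A), $H^0(u)$ is a monomorphism and $C\in\mc{U}'$. Put $G_2:=\Cok\wh{u}$ and $I:=\Img\wh{u}$. Then
\[
I[1]\simeq G_2,\qquad G_2[1]\simeq\tri{Q,X^1\oplus T,C}\in\mc{D}.
\]
The projection $X^1\oplus T\to X^1$ induces an epimorphism $G_2\to G_0$.

\emph{Step 2. The objects $G_1[1]$ and $G_2[1]$ are in $\mc{H}$.}
We must show $G_1,G_2\in\mc{D}^\perp$. Let $F=\tri{Y^0,Y^1,Y^2}$ with $Y^0,Y^1\in\mc{U}$ and $Y^2\in\mc{U}'$.

The module $G_1$ is a quotient of $\wh{P}$, which vanishes on $\mc{U}'$. So $G_1(Y^2)=0$, and $\mc{S}(F,G_1)=0$.

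By Lemma \ref{lem-hom}, $\mc{S}(F,G_2)\simeq\mc{S}(F[-1],I)$ is the middle homology of
\[
I(Y^2)\to I(Y^1)\to I(Y^0).
\]
Since $H^0(u)$ is a monomorphism, $\wh{Q}\to I$ is bijective at every object of $\mc{U}$. So this complex is isomorphic to $\wh{Q}(Y^2)\to\wh{Q}(Y^1)\to\wh{Q}(Y^0)$, which is exact.

\emph{Step 3. The morphism $(G_1\oplus G_2)[1]\to G$ is a cover.}
Consider the exact sequence $0\to L\to G_1\oplus G_2\to G_0\to0$. As $G_1\subset G_0$, the module $L$ is isomorphic to the kernel of $G_2\to G_0/G_1$. Put
\[
E:=X^0\oplus P\oplus T,\qquad v:=(a\ \ p)\oplus 1_T:E\to X^1\oplus T.
\]
The kernel of the composite $\wh{X^1}\oplus\wh{T}\to G_2\to G_0/G_1$ is $\Img\wh{v}$. Since $\wh{c}$ induces an embedding $G_2\subset\wh{C}$, it follows that $L\simeq\Img\wh{cv}$.

Take a triangle $E'\to E\xrightarrow{cv}C$. Both $H^0(v)$ and $H^0(c)$ are epimorphisms, so $E'\in\mc{U}$. Therefore $L[1]\simeq\tri{E',E,C}\in\mc{D}$. The cone of $(G_1\oplus G_2)[1]\to G$ is $L[2]$, which is in $\mc{D}[1]$.
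\end{proof}

\subsection{Iterated singularity categories}
Consider the following condition on a pair of aisles.
\begin{itemize}
\item[(B)] Every object of $\mc{U}$ has a cover by an object of $\mc{U}\cap\mc{U}'^\perp$.
\end{itemize}
We call $(\mc{U},\mc{U}')$ \emph{balanced} if both $(\mc{U},\mc{U}')$ and $(\mc{U}',\mc{U}[1])$ satisfy (B). In that case $(\mc{U}',\mc{U}[1])$ is balanced too, since (B) is invariant under shifts.

\begin{lemma}\label{lem-balanced}
The pair $(\mc{U},\mc{U}')$ is balanced if and only if $\mc{U}$ is faithful and $(\mc{X},\mc{Y})$ is both tilting and cotilting.
\end{lemma}
\begin{proof}
Condition (B) for $(\mc{U},\mc{U}')$ says that $\mc{U}$ is faithful and the torsion pair is cotilting. Assume this. Condition (B) for $(\mc{U}',\mc{U}[1])$ says that every $X\in\mc{U}'$ occurs in a triangle $K'\to T\to X$ with $K'\in\mc{U}'$ and $T\in\mc{X}$.

If this holds, take $X=M[1]$ with $M\in\mc{A}$. The triangle $M\to K'\to T$ shows that $K'\in\mc{A}\cap\mc{U}'=\mc{X}$ and that $M$ embeds in $K'$. So the torsion pair is tilting.

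Conversely, let the torsion pair be tilting and let $X\in\mc{U}'$. A cover of $X$ gives a triangle $K\to M\to X$ with $K\in\mc{U}$ and $M\in\mc{A}$. Take a cover $M_1\to K$ and an embedding $M_1\subset T_1\in\mc{X}$, and let $K'$ be the cone of $M_1\to K\oplus T_1$. Then $H^0K'$ is a quotient of $T_1$, so $K'\in\mc{U}'$. The cone of $K\to K'$ is $T_1/M_1$. The octahedral axiom for $X[-1]\to K\to K'$ yields triangles $K'\to T\to X$ and $M\to T\to T_1/M_1$. The first gives $T\in\mc{U}'$ and the second gives $T\in\mc{A}$. Hence $T\in\mc{X}$.
\end{proof}

\begin{lemma}\label{lem-choice}
A torsion pair which is both tilting and cotilting is adapted. Moreover, in \textup{(A)} one can choose $T\in\mc{Y}$ and $h$ a monomorphism.
\end{lemma}
\begin{proof}
Take an embedding $\iota:M\to T_0$ with $T_0\in\mc{X}$ and an epimorphism $\pi:T\to T_0$ with $T\in\mc{Y}$. Let $Q$ be their pull-back, with projections $g:Q\to M$ and $h:Q\to T$. Then $h$ is a monomorphism. The cokernel of $(fg,h)$ is isomorphic to that of $(f,\iota):M\to N\oplus T_0$. This is an extension of $\Cok f$ by a quotient of $T_0$, so it is in $\mc{X}$.
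\end{proof}

Put $\mc{D}':=\mc{D}(\mc{U}',\mc{U}[1])[-1]$. This is a bounded aisle by Proposition \ref{prop-aisle}. It is given by the modules $\tri{Y^0,Y^1,Y^2}$ with $Y^0\in\mc{U}$ and $Y^1,Y^2\in\mc{U}'$. Hence $\mc{D}[1]\subset\mc{D}'\subset\mc{D}$.

\begin{theorem}\label{thm-balanced}
If $(\mc{U},\mc{U}')$ is a balanced pair of aisles of $\mc{T}$, then $(\mc{D},\mc{D}')$ is a balanced pair of aisles of $\mc{S}$.
\end{theorem}
\begin{proof}
We have $\mc{D}(\mc{U}[1],\mc{U}'[1])=\mc{D}[3]$. So the construction $(\mc{U},\mc{U}')\mapsto(\mc{D},\mc{D}')$ sends the balanced pair $(\mc{U}',\mc{U}[1])$ to $(\mc{D}'[1],\mc{D}[2])$, which is a shift of $(\mc{D}',\mc{D}[1])$. It therefore suffices to prove (B) for $(\mc{D},\mc{D}')$.

By Lemmas \ref{lem-balanced} and \ref{lem-choice}, we can carry out the proof of Theorem \ref{thm-faithful} with $T\in\mc{Y}$ and $h$ a monomorphism. We show that $G_1[1]$ and $G_2[1]$ are then in $\mc{D}'^\perp$. Let $F=\tri{Y^0,Y^1,Y^2}$ with $Y^0\in\mc{U}$ and $Y^1\in\mc{U}'$.

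The group $\mc{S}(F,G_1[1])\simeq\mc{S}(F[-1],G_1)$ is a subquotient of $G_1(Y^1)=0$.

The group $\mc{S}(F,G_2[1])\simeq\mc{S}(F[-2],I)$ is a quotient of the kernel of $I(Y^0)\to I(Y^{-1})$. An element of this kernel has the form $u\phi$, where $\phi:Y^0\to Q$ and $u\phi$ vanishes on $Y^{-1}$. Then $h\phi:Y^0\to T$ factors through $Y^1$. Since $\mc{T}(\mc{U}',\mc{Y})=0$, we get $h\phi=0$. As $Y^0\in\mc{U}$ and $h$ is a monomorphism in $\mc{A}$, this gives $\phi=0$.
\end{proof}

\subsection{Tilting subcategories}
A subcategory $\mc{M}$ of $\mc{S}$ is \emph{tilting} if $\mc{S}(\mc{M},\mc{M}[i])=0$ for $i\neq0$ and $\mc{M}$ generates $\mc{S}$ as a thick subcategory.

\begin{proposition}\label{prop-tilting}
Let $A$ and $U$ be as in Theorem~\ref{intro-iteration}\,\textup{(b)}. Let $\mc{T}=\Db(\md A)$ with its standard aisle, and let $\mc{X}$ be the torsion class generated by $U$. Then $\mc{S}\simeq\Db(\mc{H})$, and $\mc{H}$ has enough projectives. If $A$ has finite global dimension, then the projective objects of $\mc{H}$ form a tilting subcategory of $\mc{S}$.
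\end{proposition}
\begin{proof}
We have $\mc{X}=\{N\mid\Ext^1_A(U,N)=0\}$, which contains $\kD A$, and $A\in\mc{Y}$. So the torsion pair is tilting and cotilting, and $\mc{S}\simeq\Db(\mc{H})$.

In the proof of Theorem \ref{thm-faithful}, choose $P$ and $M$ projective. In Lemma \ref{lem-choice}, choose an exact sequence $0\to M\to T_0\to T_1\to0$ with $T_0,T_1\in\add U$, and choose $T$ projective. Then $0\to Q\xrightarrow{h}T\to T_1\to0$ is exact, so $Q$ is projective.

We claim that $\mc{S}(G_i[1],\mc{D}[1])=0$ for $i=1,2$. An object of $\mc{D}[1]$ has the form $F=\tri{Y^0,Y^1,Y^2}$ with $Y^1\in\mc{U}'$ and $Y^2\in\mc{U}[1]$. Note that $\wh{Y^2}$ vanishes on projective $A$-modules.

The module $G_1$ is a quotient of $\wh{P}$, and $F[-1]$ is represented by a submodule of $\wh{Y^2}$. Hence $\mc{S}(G_1,F[-1])=0$.

The object $F[-2]$ is represented by $J=\Ker(\wh{Y^1}\to\wh{Y^2})$, which agrees with $\Hom_A(-,H^0Y^1)$ on projective $A$-modules. By Lemma \ref{lem-hom}, $\mc{S}(G_2[1],F)\simeq\mc{S}(I,J)$ is a subgroup of the cokernel of $J(u):J(X^1\oplus T)\to J(Q)$. But $J(h):J(T)\to J(Q)$ is already surjective, because $\Ext^1_A(T_1,H^0Y^1)=0$. This proves the claim.

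Thus every object of $\mc{H}$ is a quotient of a projective object of $\mc{H}$. Now let $A$ have finite global dimension, and let $H=\tri{X^0,X^1,X^2}\in\mc{H}$. Choose $n\geq1$ with $\mc{T}(X^2,\mc{U}[n])=0$. Then $\mc{S}(H,\mc{D}[3n])=0$ by Lemma \ref{lem-hom}, so $H$ has finite projective dimension in $\mc{H}$. The last assertion follows.
\end{proof}

\begin{example}
Let $\Lambda$ be the Kronecker algebra over a field $k$, and let $B$ be any finite dimensional $k$-algebra. Proposition \ref{prop-tilting} applies to $A=B\otimes_k\Lambda$ and $U=B\otimes_k\tau^{-1}\Lambda$. Taking $B=\Lambda$ shows that $\Dsg(\Db(\coh(\mathbb{P}^1\times\mathbb{P}^1)))$ has a tilting subcategory.
\end{example}

\section{Calabi--Yau objects}\label{section-CY}
In this section $k$ is a commutative artinian ring with Matlis duality $\kD$, and $\mc{T}$ is $k$-linear, Hom-finite and Krull--Schmidt. The category $\mc{S}$ has the same properties. We do not assume that $\mc{T}$ has a Serre functor.

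For $X\in\mc{T}$ put $I^X:=\kD\mc{T}(X,-)$. We have $\Hom(G,I^X)\simeq\kD G(X)$, so $I^X$ is an injective $\mc{T}$-module. If $X$ is indecomposable, then $\wh{X}$ has a simple top $S_X$, and $I^X$ has $S_X$ as its essential socle.

\begin{definition}\label{def-CY}
An object $Y$ is a \emph{Serre dual} of $X$ if $\wh{Y}\simeq I^X$. For $\ell\geq1$ and $m\in\mathbb{Z}$, an indecomposable object $X$ is \emph{$(m,\ell)$-Calabi--Yau} if there are objects $X=X_0,X_1,\ldots,X_\ell\simeq X[m]$ such that each $X_{i+1}$ is a Serre dual of $X_i$.
\end{definition}

All the $X_i$ are then indecomposable, and the sequence continues with $X_{\ell+i}=X_i[m]$. The first lemma is a version for single objects of \cite[Lemma 4.11]{SvR}.

\begin{lemma}\label{lem-nonnegative}
If $\mc{T}$ has a faithful aisle and an $(m,\ell)$-Calabi--Yau object, then $m\geq0$.
\end{lemma}
\begin{proof}
For $X\neq0$, let $t(X)$ be the largest integer $t$ with $H^0(X[t])\neq0$. Let $Y$ be a Serre dual of $X$, and put $t=t(Y)$. A cover $M\to Y[t]$ is nonzero. By duality $\mc{T}(X,M[-t])\neq0$, so $t(X)\geq t(Y)$. For an $(m,\ell)$-Calabi--Yau object $X$ this gives $t(X)\geq t(X[m])=t(X)-m$.
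\end{proof}

If $\mc{T}$ is $d$-Calabi--Yau, then $\mc{S}$ is $(3d-1)$-Calabi--Yau \cite{Ke,GKO}. We need the corresponding statement for single objects.

\begin{lemma}\label{lem-CY}
Let $X$ be $(m,\ell)$-Calabi--Yau.
\begin{itemize}
\item[(a)] If $\wh{X}$ is simple, then $X\simeq X[m]$.
\item[(b)] If $\wh{X}$ is not simple, then $S_X$ is a $(3m-\ell,\ell)$-Calabi--Yau object of $\mc{S}$.
\end{itemize}
\end{lemma}
\begin{proof}
Put $Y=X_1$. Let $w:X\to Y$ correspond to the composite $\wh{X}\to S_X\subset I^X\simeq\wh{Y}$, and take a triangle $Y[-1]\to E\to X\xrightarrow{w}Y$. Then $S_X=\tri{Y[-1],E,X}$ is in $\md\mc{T}$, and $S_X[3m]\simeq S_{X[m]}$ by Lemma \ref{lem-hom}\,(a).

(a) The monomorphism $\wh{w}$ splits, so $X\simeq Y$. Hence all the $X_i$ are isomorphic to $X$.

(b) The module $S_X$ is indecomposable and not projective, so it is indecomposable in $\mc{S}$. We claim that $S_Y[-1]$ is a Serre dual of $S_X$ in $\mc{S}$. Consider the exact sequence
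\[
I^{X[-1]}\to I^{Y[-1]}\to I^E\to I^X\to I^Y.
\]
All terms other than $I^E$ are representable. So $I^E$ is finitely presented and injective, hence projective. Let $K$ be the kernel of $I^X\to I^Y$. By Lemma \ref{lem-hom}\,(b), $\kD\mc{S}(S_X,G)$ is the middle homology of
\[
\Hom(G,I^E)\to\Hom(G,I^X)\to\Hom(G,I^Y).
\]
Since $I^E\to K$ is an epimorphism from a projective module, this homology is $\mc{S}(G,K)$, naturally in $G$.

For $g:Y\to Z$, we have $gw\neq0$ if and only if $\wh{g}$ is nonzero on the essential socle of $\wh{Y}$. This holds if and only if $\wh{g}$ is a monomorphism, that is, $g$ is a split monomorphism. So the image of $\mc{T}(Y,-)\to\mc{T}(X,-)$ is the simple top of $\mc{T}(Y,-)$. Dually, the image of $I^X\to I^Y$ is $S_Y$. Thus $K\simeq S_Y[-1]$, which proves the claim.

The same argument applies to every $X_i$. Hence the objects $S_{X_i}[-i]$ form a sequence of Serre duals, and $S_{X_\ell}[-\ell]\simeq S_X[3m-\ell]$.
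\end{proof}

\begin{theorem}\label{thm-obstruction}
Assume that $\mc{T}$ has a bounded aisle, and let $X\in\mc{T}$ be $(m,\ell)$-Calabi--Yau.
\begin{itemize}
\item[(a)] If $3m<\ell$ and $\wh{X}$ is not simple, then $\mc{S}$ has no faithful aisle. In particular it is not a derived category.
\item[(b)] If $2m<\ell$ and $m/\ell\neq(1-3^{-n})/2$ for all $n\geq0$, then some $\Dsg^n(\mc{T})$ with $n\geq1$ is not a derived category.
\end{itemize}
\end{theorem}
\begin{proof}
(a) Combine Lemmas \ref{lem-CY}\,(b), \ref{lem-nonnegative} and \ref{lem-realization}.

(b) Put $m_n:=\ell/2-3^n(\ell/2-m)$. Then $m_0=m$ and $m_{n+1}=3m_n-\ell$, and every $m_n$ is nonzero by assumption. Each $\Dsg^n(\mc{T})$ has a bounded aisle by Proposition \ref{prop-aisle}, so none of its nonzero objects is isomorphic to a nontrivial shift of itself. By Lemma \ref{lem-CY} and induction, $\Dsg^n(\mc{T})$ has an $(m_n,\ell)$-Calabi--Yau object for every $n$. Since $m_n<0$ for $n\gg0$, Lemma \ref{lem-nonnegative} finishes the proof.
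\end{proof}

\begin{example}\label{ex-sharp}
Let $k$ be a field.
\begin{itemize}
\item[(1)] Finite global dimension does not suffice in Theorem \ref{intro-main}. The Auslander algebra $A$ of $k[x]/(x^2)$ has global dimension two. Its indecomposable projective-injective module is $(0,1)$-Calabi--Yau, with endomorphism algebra $k[x]/(x^2)$. So $\Dsg(\Db(\md A))$ is not a derived category.
\item[(2)] The path algebra of type $A_2$ satisfies Theorem \ref{intro-main}\,(d), and its indecomposable complexes are $(1,3)$-Calabi--Yau. So the threshold $1/3$ cannot be raised.
\item[(3)] The path algebra $A$ of $1\to2\leftarrow3$ satisfies $\Hom_A(\kD A,A)=0$, and its indecomposable complexes are $(2,4)$-Calabi--Yau. By Theorem \ref{intro-iteration}\,(a), the threshold $1/2$ cannot be raised.
\end{itemize}
\end{example}

\section{Proofs of Theorems \ref{intro-main}, \ref{intro-gorenstein} and \ref{intro-iteration}}
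For a class $\mc{G}$ of objects in a noetherian abelian category, put ${}^\perp\mc{G}:=\{M\mid\Hom(M,\mc{G})=0\}$. This is a torsion class whose torsion-free class contains $\mc{G}$. The torsion pair is cotilting if every object is a quotient of a finite sum of objects of $\mc{G}$.

\begin{proof}[Proof of Theorem \ref{intro-main}]
By Lemma \ref{lem-realization} and Theorem \ref{thm-faithful}, it suffices to find an adapted torsion pair in $\mc{A}$. Below, $f:M\to N$ is as in condition (A).

(a) Let $\mc{X}$ consist of the coherent sheaves whose stalks at all generic points of $\mathbb{X}$ vanish. Since $\mathbb{X}$ is reduced, every coherent ideal sheaf is in $\mc{Y}$. Let $W\subset\mathbb{X}$ be open, and let $\mc{I}$ be a coherent ideal defining its complement. Deligne's formula \cite{De} states that $\Gamma(W,\mc{F})=\varinjlim_n\Hom(\mc{I}^n,\mc{F})$ for coherent $\mc{F}$. So every coherent sheaf is a quotient of a finite sum of ideal sheaves, and the torsion pair is cotilting.

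For each generic point $\eta$, the ring $\mc{O}_{\mathbb{X},\eta}$ is a field and $f_\eta$ is surjective. Choose a complement $V_\eta$ of $\Ker f_\eta$ in $M_\eta$, and put
\[
Q:=\Ker\Bigl(M\to\bigoplus_\eta j_{\eta*}(M_\eta/V_\eta)\Bigr),
\]
where $j_\eta:\operatorname{Spec}\mc{O}_{\mathbb{X},\eta}\to\mathbb{X}$ is the canonical morphism. Then $Q$ is a coherent subsheaf of $M$ with $Q_\eta=V_\eta$. Hence the kernel and the cokernel of $Q\to N$ are in $\mc{X}$. The kernel is also a subsheaf of $M\in\mc{Y}$, so it is zero. Thus (A) holds with $T=0$.

(b) Recall that $R$ is right nonsingular if no nonzero element of $R$ is annihilated by an essential right ideal \cite{Go}. Put $\mc{X}={}^\perp\{R\}$. If $E\subset M$ is an essential submodule, then $M/E\in\mc{X}$. Indeed, if $\phi:M\to R$ vanishes on $E$ and $x\in M$, then $\phi(x)$ is annihilated by the essential right ideal $\{r\mid xr\in E\}$.

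Choose $Q\subset M$ maximal with $Q\cap\Ker f=0$. Then $Q\oplus\Ker f$ is essential in $M$. The morphism $Q\to N$ is injective, and its cokernel is an extension of $\Cok f$ by $M/(Q\oplus\Ker f)\in\mc{X}$. Thus (A) holds with $T=0$.

(c) Let $\mc{O}(1)$ be very ample, and put $\mc{X}={}^\perp\{\mc{O}(-n)\mid n\geq0\}$. This torsion pair is cotilting. By Lemma \ref{lem-choice}, it suffices to show that it is tilting.

We first recall why $H^0(\mathbb{X},\mc{O}(-j))=0$ for $j\gg0$. Choose a section $s$ of some $\mc{O}(d)$, $d>0$, which vanishes at no associated point. For fixed $j$, multiplication by $s$ makes the finite dimensional spaces $H^0(\mathbb{X},\mc{O}(-j-nd))$, $n\geq0$, into a descending chain. A section in their intersection vanishes near the zero locus of $s$, by Krull's intersection theorem. Its support is therefore projective and affine, hence finite. Since no associated point is closed, the section is zero.

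It follows that $\mc{O}(m)\in\mc{X}$ for $m\gg0$. Hence for any coherent sheaf $\mc{F}$ we have $\mc{F}(m)\in\mc{X}$ for $m\gg0$. Finitely many generating sections of $\mc{O}(m)$ give a locally split monomorphism $\mc{O}\to\mc{O}(m)^{r}$. Tensoring it with $\mc{F}$ embeds $\mc{F}$ in $\mc{F}(m)^r\in\mc{X}$.

(d) Put $\mc{X}={}^\perp\{A\}$ and $K=\Ker f$. Let $T$ be the injective hull of $K$, and extend $K\to T$ to $h:M\to T$. Then $(f,h):M\to N\oplus T$ is injective, and its cokernel is an extension of $\Cok f$ by $T/K$. The module $T/K$ is a quotient of $T/\soc T$, which is in $\mc{X}$ by assumption. Thus (A) holds with $Q=M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro-gorenstein}]
(a) If $R$ is reduced, apply Theorem \ref{intro-main}\,(a). Otherwise, since $R$ has no embedded primes, there is a minimal prime $\mathfrak{p}$ such that $R_\mathfrak{p}$ is not a field. The ring $R_\mathfrak{p}$ is artinian and self-injective. So $R_\mathfrak{p}$ is a $(0,1)$-Calabi--Yau object of $\mc{T}':=\Db(\md R_\mathfrak{p})$. The functor it represents is not simple, because its endomorphism ring is not a field. By Theorem \ref{thm-obstruction}\,(a), $\mc{S}':=\smd\mc{T}'$ has no faithful aisle.

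Let $\mc{T}=\Db(\md R)$. We show that a faithful aisle of $\mc{S}$ would induce one of $\mc{S}'$. The localization $\mc{T}\to\mc{T}'$ is dense, and $\mc{T}'(X_\mathfrak{p},Y_\mathfrak{p})=\mc{T}(X,Y)_\mathfrak{p}$. The rule $G_\mathfrak{p}(X_\mathfrak{p}):=G(X)_\mathfrak{p}$ therefore defines an exact functor $\md\mc{T}\to\md\mc{T}'$ which preserves representable modules. It is dense, since every morphism of $\mc{T}'$ comes from $\mc{T}$ up to a unit of $R_\mathfrak{p}$. We obtain a dense triangle functor $\mc{S}\to\mc{S}'$, and Lemma \ref{lem-hom}\,(b) gives
\[
\mc{S}'(F_\mathfrak{p},G_\mathfrak{p})=\mc{S}(F,G)_\mathfrak{p}.
\]
Consequently, the essential images of the two halves of a bounded t-structure on $\mc{S}$ form a bounded t-structure on $\mc{S}'$, and covers are sent to covers. Hence $\mc{S}$ has no faithful aisle, and it is not a derived category.

(b) As $\mathbb{X}$ has no embedded points, its closed associated points are its isolated points. They split off as direct factors of $\Db(\coh\mathbb{X})$, and a reduced isolated point contributes zero to the singularity category. If all of them are reduced, we remove them and apply Theorem \ref{intro-main}\,(c). If an isolated point $x$ is not reduced, then $\mc{O}_{\mathbb{X},x}$ is a $(0,1)$-Calabi--Yau object of $\Db(\coh\mathbb{X})$ whose endomorphism ring is not a field. Now apply Theorem \ref{thm-obstruction}\,(a).
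\end{proof}

\begin{proof}[Proof of Theorem \ref{intro-iteration}]
(a) By Lemma \ref{lem-balanced}, $\Db(\mc{A})$ has a balanced pair of aisles. By Theorem \ref{thm-balanced} and induction, so does every $\Dsg^n(\Db(\mc{A}))$. For $n\geq1$ this category is algebraic, so it is a derived category by Lemmas \ref{lem-balanced} and \ref{lem-realization}.

For the schemes in Theorem \ref{intro-main}\,(c), the required torsion pair was constructed in the proof of that theorem. If $\Hom_A(\kD A,A)=0$, then ${}^\perp\{A\}$ contains $\kD A$, so the corresponding torsion pair is tilting and cotilting.

(b) Let $\mc{M}$ be the category of projective objects of the heart $\mc{H}$ in Proposition \ref{prop-tilting}. Since $\mc{H}$ has enough projectives, we have $\mc{H}\simeq\md\mc{M}$. Both assertions now follow from that proposition.
\end{proof}

\end{document}
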